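\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\SL}{\operatorname{SL}}

\title[Reeb chords without Reeb orbits]{Reeb chords in all homotopy classes without non-contractible Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D35, 53D40, 37J46}

\begin{document}

\begin{abstract}
Let $G$ be a finitely presented group. We construct a Liouville fillable contact manifold $Y$ with fundamental group $G$ and a Legendrian submanifold $\Lambda\subset Y$ with two properties. For every contact form, each non-trivial element of $G$ is represented by a Reeb chord of $\Lambda$ of action at most a constant times its word length. For one contact form, all closed Reeb orbits are contractible. In particular, a contact structure can force positive entropy and a rotation set with non-empty interior without forcing any non-contractible orbit. The construction combines arithmetic torus bundles with Weinstein handle attachment.
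\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Let $X$ be a Liouville domain with contact boundary $Y$ and let $L\subset X$ be an exact Lagrangian with Legendrian boundary $\Lambda$. Reeb chords of $\Lambda$ generate the wrapped Floer cohomology $HW^{\ast}(L)$ and closed Reeb orbits generate the symplectic cohomology $SH^{\ast}(X)$, in both cases together with Morse critical points. In Legendrian surgery the two kinds of generators are closely tied. The chords of a co-core sphere are words, and the new orbits are cyclic words, in the chords of the attaching link \cite{BEE,E}.

The basic example is the disk cotangent bundle of a closed manifold $Q$. For every contact form on its boundary, each non-trivial element of $\pi_{1}(Q)$ is represented by a chord of a fiber sphere, with action linearly bounded by word length \cite{MS}. Each non-trivial conjugacy class is represented by a closed orbit \cite{V,BPS,Web}. It is natural to ask whether the first property implies some form of the second, i.e., whether homotopically essential motion which is present in \emph{all} Reeb flows has to close up. Such a closing principle would be a homotopical counterpart of the Weinstein conjecture and a higher dimensional analogue of the Poincar\'e--Birkhoff theorem. The purpose of this paper is to show that it fails, for every fundamental group.

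To state the result, note that if $\Lambda\subset Y$ is connected and $\pi_{1}(\Lambda)\to\pi_{1}(Y)$ is trivial, then each Reeb chord of $\Lambda$ represents an element of $\pi_{1}(Y)$. We write $|g|$ for word length with respect to a finite generating set.

\begin{thm}\label{t:main}
Let $G$ be a finitely presented group and let $n\ge 10$, or let $G=\Z$ and $n\ge 5$. There is a $2n$-dimensional Liouville domain $X_{G}$ with connected boundary $Y_{G}$, $\pi_{1}(Y_{G})\cong\pi_{1}(X_{G})\cong G$, and a closed connected Legendrian $\Lambda\subset Y_{G}$ with $\pi_{1}(\Lambda)\to G$ trivial, such that the following hold.
\begin{enumerate}
\item For every contact form $\alpha$ for the contact structure on $Y_{G}$ there is $C>0$ such that each $g\in G\setminus\{1\}$ is represented by a Reeb chord of $\Lambda$ of action at most $C|g|$.
\item There is a smooth contact form $\alpha_{G}$ for this contact structure all of whose closed Reeb orbits are contractible.
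\end{enumerate}
\end{thm}

Recall that an invariant probability measure $\nu$ of a Reeb field $R$ has a rotation vector in $H_{1}(Y;\R)$, whose value on a closed $1$-form $\eta$ is $\int\eta(R)\,d\nu$. The set of these vectors is convex and is called the rotation set.

\begin{cor}\label{c:main}
The manifolds in Theorem \ref{t:main} have the following properties.
\begin{enumerate}
\item The rotation set of every Reeb flow on $Y_{G}$ contains a neighborhood of the origin. If $G$ has exponential growth then every Reeb flow on $Y_{G}$ has positive topological entropy.
\item There is an exact Lagrangian filling $L$ of $\Lambda$ such that the $G$-graded ring $HW^{\ast}(L;\Z_{2})$ is non-zero and has an invertible element in every degree $g\in G$. With any coefficients, $SH^{\ast}(X_{G})$ vanishes in every non-trivial free homotopy class.
\end{enumerate}
\end{cor}

For $G=\Z$ we thus get a contact $9$-manifold where every Reeb flow has an interval of rotation numbers, while for one Reeb flow no non-zero rotation number belongs to a closed orbit. Theorem \ref{t:main} is obtained by surgery from explicit models, one of which is the following.

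\begin{thm}\label{t:model}
There is a closed real analytic contact manifold $(Y,\alpha_{0})$ of dimension $19$ which bounds a Liouville domain and fibers over a closed hyperbolic surface $\Sigma$, with the following properties.
\begin{enumerate}
\item Every geodesic in $\Sigma$ is the projection of a Reeb trajectory of $\alpha_{0}$.
\item Every closed Reeb orbit of $\alpha_{0}$ is non-contractible in $Y$ and projects to a contractible loop in $\Sigma$.
\item There is a closed connected Legendrian $\Lambda$ in a fiber such that, for every contact form for $\ker\alpha_{0}$, each $\gamma\in\pi_{1}(\Sigma)\setminus\{1\}$ is represented by the projection of a Reeb chord of $\Lambda$ of action $O(|\gamma|)$.
\end{enumerate}
\end{thm}

We point out what is not proved. Our flows do have closed orbits, see Remark \ref{r:orbits}, so they are not counterexamples to the Weinstein conjecture. Nor do we decide whether ordinary cohomology can map isomorphically onto $SH^{\ast}(X;\Z)$. Our result concerns the non-trivial homotopy classes only. Finally, the fillings are Liouville but not Weinstein, and we do not know if Theorem \ref{t:main} holds for Weinstein domains.

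The closest earlier phenomenon is due to Zehnder \cite{Z}, whose Hamiltonian flows on tori have no periodic orbits on an interval of energy levels. Polterovich \cite{P} showed that invariant measures with non-zero rotation vector can be forced in such a situation. These examples rely on an irrational cohomology class of the symplectic form, which is not available in contact geometry. On the algebraic side, rings of differential operators in characteristic zero show that an infinite dimensional Calabi--Yau algebra may have very little Hochschild homology, see \cite{Ga,HSW}.

Several ingredients of the construction are known. Liouville domains built from hyperbolic automorphisms of tori and from units in number fields appear in \cite{Mi,MNW,H}. Flows on torus bundles with locally defined momentum integrals appear in \cite{BT}. The use of the product in wrapped Floer cohomology to bound actions follows \cite{AM}. The new point is to let the fundamental group of the base act on a conserved momentum through a compact Galois conjugate, and to remove the zero value of that momentum by dividing by a unit. The action on the remaining values is then free, so a trajectory which goes around the base cannot close up.

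We next describe the contents of the paper. In Section \ref{S:models} we give the arithmetic input. In Section \ref{S:domain} we construct the model domains and in Section \ref{S:dynamics} we study their Reeb flows. In Section \ref{S:handles} we change the fundamental group by attaching handles inside invariant regions. In Section \ref{S:floer} we find the chords and prove the results above.

\section{Arithmetic models}\label{S:models}
In this section we describe two sets of data from which the domains are built.

\subsection{The data}\label{s:data}
Let $\tilde B$ be the hyperbolic plane or the real line. Let $\Gamma$ be a group which acts freely, properly and cocompactly on $\tilde B$ by isometries, and put $B=\Gamma\backslash\tilde B$. We need a representation $V=V_{1}\oplus V_{2}$ of $\Gamma$ with the following structure.
\begin{itemize}
\item[(a)] An invariant lattice $\OO\subset V$, and an invariant non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$ for which $V_{1}$ and $V_{2}$ are orthogonal.
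\item[(b)] An invariant Euclidean norm $|\cdot|$ on $V_{1}$. The action of $\Gamma$ on $V_{1}\setminus\{0\}$ is free.
\item[(c)] An analytic family of Euclidean norms $|\cdot|_{x}$, $x\in\tilde B$, on $V_{2}$ with $|\gamma w|_{\gamma x}=|w|_{x}$.
\item[(d)] A number $a>1$ such that the map $u$, which is multiplication by $a$ on $V_{1}$ and by $a^{-1}$ on $V_{2}$, satisfies $u\OO=\OO$.
\item[(e)] An invariant connected open cone $K\subset V_{2}\setminus\{0\}$ such that $\Gamma$ acts freely and properly on $P=K/\R_{+}$.
\end{itemize}

\subsection{The quaternionic model}\label{s:quat}
Let $D$ be the quaternion algebra over $\Q(\sqrt2)$ with $i^{2}=-1$, $j^{2}=-\sqrt2$ and $ij=-ji$. The two real embeddings of the field give
\[
V=D\otimes_{\Q}\R=V_{1}\oplus V_{2},\qquad V_{1}=\mathbb{H},\quad V_{2}=M_{2}(\R),
\]
where $\mathbb{H}$ denotes Hamilton's quaternions. Let $\OO$ be the order spanned by $1,i,j,ij$ over $\Z[\sqrt2]$. Its elements of reduced norm $1$ form a cocompact lattice in $\SL_{2}(\R)\subset V_{2}$, see \cite[Chapter 8]{MR}. Let $\Gamma$ be a torsion free subgroup of finite index, acting on $V$ by left multiplication and on $\tilde B=\SL_{2}(\R)/\operatorname{SO}(2)$. Then $B$ is a closed orientable hyperbolic surface. After passing to a further subgroup, its genus is as large as we please.

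For (a), polarize the invariant quadratic form $|w_{1}|^{2}+\det w_{2}$. Property (b) holds since $\Gamma$ injects into the unit sphere of the division algebra $\mathbb{H}$. For (c), if $x=h\cdot\operatorname{SO}(2)$ let $|w|_{x}^{2}$ be the sum of the squares of the entries of $h^{-1}w$. For (d), let $u$ be multiplication by the unit $3+2\sqrt2$. For (e), let $K=\{\det>0\}$, so that $P=\SL_{2}(\R)$.

\subsection{The cyclic model}\label{s:cyclic}
The roots of $t^{4}-t^{3}-t^{2}-t+1$ satisfy $t+t^{-1}=\frac12(1\pm\sqrt{13})$. They are therefore $\tau,\tau^{-1},\zeta,\bar\zeta$ with $\tau>1$ and $|\zeta|=1$. The polynomial has no rational root and $\zeta+\bar\zeta$ is irrational, so it is irreducible. In particular $\zeta$ is not a root of unity. Embed $\OO=\Z[\tau]$ as a lattice in
\[
V=V_{1}\oplus V_{2}=\C\oplus\R^{2},\qquad \tau\mapsto(\zeta,\tau,\tau^{-1}).
\]
Let the generator of $\Gamma=\Z$ act on $V$ by multiplication by $\tau$ and on $\tilde B=\R$ by $x\mapsto x+1$.

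Write $(w_{+},w_{-})$ for coordinates on $V_{2}$. For (a), polarize $|w_{1}|^{2}+w_{+}w_{-}$. Property (b) holds since $\zeta$ has infinite order. For (c), put $|w|^{2}_{x}=\tau^{-2x}w_{+}^{2}+\tau^{2x}w_{-}^{2}$. The element $2-\tau-\tau^{-1}$ is a unit which acts by $\frac12(3+\sqrt{13})$ on $V_{1}$ and by $\frac12(3-\sqrt{13})$ on $V_{2}$. Its square gives (d). For (e), let $K$ be the positive quadrant, so that $P\cong\R$ with $\Gamma$ acting by translations.

\section{Construction of a Liouville domain}\label{S:domain}
Fix one of the two models and an integer $m\ge0$. Identify $T^{\ast}V$ with $V\times V$ using the bilinear form. We use coordinates
\[
(x,p)\in T^{\ast}\tilde B,\qquad (y,q)\in T^{\ast}\R^{m},\qquad (\theta,\phi)\in V\times V,
\]
and write $\theta=(\theta_{1},\theta_{2})$ and $\phi=(\phi_{1},\phi_{2})$. Let
\[
\tilde E=\{\phi_{1}\ne0\}\subset T^{\ast}(\tilde B\times\R^{m}\times V),\qquad
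\lambda=p\,dx+q\,dy+\langle\phi,d\theta\rangle .
\]
Then $\tilde E$ has dimension $2n$, where $n=10+m$ in the quaternionic model and $n=5+m$ in the cyclic model.

The group $\Pi=\bigl(\OO\rtimes(\Gamma\times\Z)\bigr)\times\Z^{m}$ acts on $\tilde E$ and preserves $\lambda$. Here $\OO$ translates $\theta$ and $\Z^{m}$ translates $y$. An element $(\gamma,k)\in\Gamma\times\Z$ acts on $(x,p)$ by the cotangent lift of $\gamma$, and on $(\theta,\phi)$ by
\begin{equation}\label{e:action}
(\theta,\phi)\mapsto(\gamma u^{-k}\theta,\ \gamma u^{k}\phi).
\end{equation}
By (b), (c) and (d), the function
\begin{equation}\label{e:H}
H=|p|^{2}+|q|^{2}+Q,\qquad Q=|\phi_{1}|^{2}\,|\phi_{2}|_{x}^{2},
\end{equation}
is invariant under $\Pi$.

\begin{lma}\label{l:domain}
The action of $\Pi$ is free and proper, and $W=\{H\le1\}\subset E=\Pi\backslash\tilde E$ is a Liouville domain. It is a disk bundle over a closed connected manifold $Z$. Its boundary $Y$ is connected and $\pi_{1}(Y)\cong\pi_{1}(W)\cong\pi_{1}(Z)$.
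\end{lma}

\begin{proof}
Let $\tilde Z=\tilde B\times\R^{m}\times V\times(V_{1}\setminus\{0\})$ be the space of the coordinates $(x,y,\theta,\phi_{1})$. The group $\Gamma\times\Z$ acts freely, properly and cocompactly on the space of pairs $(x,\log|\phi_{1}|)$. The subgroup $\OO\times\Z^{m}$ does the same on $V\times\R^{m}$. Hence $\Pi$ acts freely and properly on $\tilde Z$, with compact quotient $Z$.

The map $E\to Z$ is a vector bundle with fiber coordinates $(p,q,\phi_{2})$, and $H$ is a positive definite quadratic form on each fiber. So $W$ is a compact disk bundle. The fibers have dimension at least $3$, which gives the statements about $Y$.

The Liouville vector field is $v=p\,\pa_{p}+q\,\pa_{q}+\phi\,\pa_{\phi}$, and
\begin{equation}\label{e:transverse}
dH(v)=2|p|^{2}+2|q|^{2}+4Q
\end{equation}
is positive along $Y=\{H=1\}$. Thus $v$ points out of $W$.
\end{proof}

We write $\alpha_{0}=\lambda|_{Y}$ and $\tilde Y=\{H=1\}\subset\tilde E$. The projection $W\to B$ induces a surjection $\pi_{1}(W)\to\Gamma$. Since $\dim Z=n+\dim V_{1}>n$, the domain $W$ is not Weinstein.

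For $x\in\tilde B$ consider the Lagrangian
\[
\tilde L_{x}=\{x\}\times\{y=0\}\times\{\theta=0\}\subset\tilde E,
\]
on which $p$, $q$ and $\phi$ are arbitrary. The form $\lambda$ vanishes on $\tilde L_{x}$. The stabilizer of $\tilde L_{x}$ in $\Pi$ is the factor $\Z$ which acts by powers of $u$, and all other translates are disjoint from it. The image of $\tilde L_{x}\cap\{H\le 1\}$ is therefore a compact embedded Lagrangian $L_{b}\subset W$. It depends only on the image $b\in B$ of $x$, and it lies in the fiber over $b$. Its boundary $\Lambda_{b}$ is a connected Legendrian contained in
\[
S=\{\theta\in\OO\}/\Pi\ \cap\ Y,
\]
which is a closed submanifold of $Y$ of codimension $\dim V\ge4$. Fix a base point $b_{0}$ and put $L=L_{b_{0}}$ and $\Lambda=\Lambda_{b_{0}}$.

\section{Reeb chords and Reeb orbits in the models}\label{S:dynamics}
The Reeb field of $\alpha_{0}$ is the Hamiltonian vector field of $H$ divided by the positive function \eqref{e:transverse}. We can therefore work with Hamiltonian trajectories.

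\begin{lma}\label{l:flow}
Trajectories in $\tilde Y$ have the following properties.
\begin{enumerate}
\item The momentum $\phi$ is constant.
\item If $\phi_{2}=0$ then $\theta$ is constant and $(x,p,y,q)$ follows the geodesic flow of $\tilde B\times\R^{m}$ with non-zero speed.
\item No trajectory takes the same value of $(x,y,\theta)$ at two different times.
\end{enumerate}
\end{lma}

\begin{proof}
The function $H$ does not depend on $\theta$, which gives (1). Both $Q$ and $dQ$ vanish along $\{\phi_{2}=0\}$, which gives (2). Since $H$ is $Q$ plus terms independent of $\phi$, and $Q$ is quadratic in $\phi_{2}$, Hamilton's equations give
\[
\frac{d}{dt}\langle\phi_{2},\theta_{2}\rangle=\langle\phi_{2},\dot\theta_{2}\rangle=2Q.
\]
If $\phi_{2}\ne0$ this is positive and $\theta$ does not return. If $\phi_{2}=0$ then $(x,y)$ does not return, since geodesics in $\tilde B\times\R^{m}$ are injective.
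\end{proof}

\begin{lma}\label{l:orbits}
Every closed Reeb orbit of $\alpha_{0}$ is non-contractible and has trivial image in $\Gamma$. No Reeb chord of $\Lambda$ is homotopic in $(W,L)$ to a constant path.
\end{lma}

\begin{proof}
Lift a closed orbit to a trajectory $c\colon[0,T]\to\tilde Y$. Then $c(T)=\sigma c(0)$ for some $\sigma\in\Pi$, and $\sigma\ne1$ by Lemma \ref{l:flow} (3). So the orbit is not contractible. Let $(\gamma,k)$ be the image of $\sigma$ in $\Gamma\times\Z$. Since $\phi_{1}$ is constant along $c$, \eqref{e:action} gives
\[
\phi_{1}=a^{k}\gamma\phi_{1},\qquad\phi_{1}\ne0.
\]
Comparing norms we get $k=0$, and then $\gamma=1$ by (b).

A chord which is homotopic to a constant path lifts to a trajectory with both endpoints on the same $\tilde L_{x}$. This is excluded by Lemma \ref{l:flow} (3).
\end{proof}

In order to attach handles without creating unwanted orbits we need many invariant open sets. Let
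\[
Y^{\circ}=\{\phi_{2}\in K\}\subset Y,\qquad N=\Gamma\backslash P,
\]
and let $\mu\colon Y^{\circ}\to N$ be the map which takes a point to the class of the ray through $\phi_{2}$. It is well defined since $u$ acts on $V_{2}$ by a positive scalar. The covering $P\to N$ gives a homomorphism $\pi_{1}(N)\to\Gamma$.

\begin{lma}\label{l:integral}
The open set $Y^{\circ}$ is invariant under the Reeb flow and $\mu$ is constant along trajectories. Furthermore:
\begin{enumerate}
\item $\mu$ is a fiber bundle with connected fibers.
\item $\pi_{1}(Y^{\circ})\to\pi_{1}(Y)$ is surjective.
\item The compositions $\pi_{1}(Y^{\circ})\to\pi_{1}(N)\to\Gamma$ and $\pi_{1}(Y^{\circ})\to\pi_{1}(Y)\to\Gamma$ agree.
\end{enumerate}
\end{lma}

\begin{proof}
The first statement follows from Lemma \ref{l:flow} (1). Choose a point in $\tilde Z$, a covector $(p,q)$ with $|p|^{2}+|q|^{2}<1$, and a ray in $K$. Exactly one $\phi_{2}$ on that ray then satisfies $H=1$. The preimage of $Y^{\circ}$ in $\tilde Y$ is thus equivariantly diffeomorphic to $\tilde F\times P$, where $\tilde F$ is an open ball bundle over $\tilde Z$. Here $\Pi$ acts on $P$ through $\Gamma$, and $\mu$ is induced by the projection to $P$. This gives (1) and (3). It also shows that $Y^{\circ}\to Z$ is a fiber bundle with connected fibers, and (2) follows by Lemma \ref{l:domain}.
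\end{proof}

\begin{rmk}\label{r:orbits}
The form $\alpha_{0}$ has closed orbits. Let $x$ be the coset of the identity in the quaternionic model and $x=0$ in the cyclic model. Take $p=q=0$ and let $\phi$ be $c>0$ times the element $1\in\OO$, where $2c^{4}=1$. Then $x$ is the minimum point of $|\phi_{2}|_{x}$, so $(x,p)$ stays fixed, and $\dot\theta$ is $4c^{3}$ times $1\in\OO$. The trajectory therefore closes up. It lies over a single point of $N$. The open sets $U_{i}$ in the next section can be chosen to miss it.
\end{rmk}

\section{Handle attachment in invariant regions}\label{S:handles}
Let $G$ be a finitely presented group. In the quaternionic model, take the genus of $B$ at least as large as the number of generators of $G$. Then $\Gamma$ surjects onto a free group of that rank, and we fix a surjection $\Gamma\to G$. In the cyclic model we take $G=\Gamma=\Z$. In both cases let
\[
\rho\colon\pi_{1}(Y)\cong\pi_{1}(W)\to\Gamma\to G
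\]
denote the composition.

\begin{lma}\label{l:circles}
There are pairwise disjoint open sets $U_{1},\dots,U_{l}\subset Y$, invariant under the Reeb flow, and disjoint embedded isotropic circles $c_{1},\dots,c_{r}$ in $\bigl(\bigcup_{i}U_{i}\bigr)\setminus S$ with the following properties.
\begin{enumerate}
\item Every loop in each $U_{i}$ has trivial image under $\rho$.
\item The circles $c_{1},\dots,c_{r}$ normally generate $\ker\rho$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $\pi_{1}(Y)$ is finitely generated and $G$ is finitely presented, $\ker\rho$ is normally generated by finitely many loops $c_{1},\dots,c_{r}$. By Lemma \ref{l:integral} (2) we may take them in $Y^{\circ}$.

In the quaternionic model $N$ is a $3$-manifold and $\mu$ is a submersion. After a small perturbation the curves $\mu\circ c_{i}$ are therefore embedded and disjoint. Let $N_{i}$ be disjoint open tubular neighborhoods of them and put $U_{i}=\mu^{-1}(N_{i})$. A loop in $U_{i}$ maps to a loop in $N_{i}$, which is freely homotopic to a power of $\mu\circ c_{i}$. Its image in $G$ is then trivial by Lemma \ref{l:integral} (3).

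In the cyclic model $N$ is a circle and $\pi_{1}(N)=G$. By Lemma \ref{l:integral} (1) and (3), all the $c_{i}$ can be homotoped into one fiber of $\mu$. Take $l=1$ and let $U_{1}$ be the preimage of an open interval around the corresponding point.

In both cases the sets $U_{i}$ are invariant since $\mu$ is constant along trajectories. By general position we may assume that the loops are embedded, mutually disjoint, and disjoint from $S$. Finally, we $C^{0}$-approximate them by embedded isotropic circles, see \cite[Section 6.3]{Ge}.
\end{proof}

We use the following form of Weinstein's handle attachment, see \cite{Wei} and \cite[Section 6.2]{Ge}. Let $c$ be an isotropic circle in the boundary of a Liouville domain of dimension at least $4$, and let $\mathcal{N}$ be any neighborhood of $c$ in the boundary. The conformal symplectic normal bundle of $c$ is trivial, and one can attach a $2$-handle along a compact subset of $\mathcal{N}$. The Liouville form extends over the handle and gives a new Liouville domain. The boundary and its contact form are unchanged outside this compact subset.

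Attach such handles to $W$ along the circles $c_{1},\dots,c_{r}$, with disjoint attaching regions contained in $\bigl(\bigcup_{i}U_{i}\bigr)\setminus S$. Let $X_{G}$ denote the result, $Y_{G}$ its boundary, and $\alpha_{G}$ the induced contact form. Since the handles avoid $S$, each $L_{b}$ is also a Lagrangian in $X_{G}$ with Legendrian boundary $\Lambda_{b}\subset Y_{G}$.

\begin{lma}\label{l:surgery}
The map $\rho$ induces isomorphisms $\pi_{1}(Y_{G})\cong\pi_{1}(X_{G})\cong G$, and $\pi_{1}(L)$ has trivial image in $G$. Every closed Reeb orbit of $\alpha_{G}$ is contractible in $Y_{G}$.
\end{lma}

\begin{proof}
Attaching a $2$-handle, and performing surgery on a circle in a manifold of dimension at least $4$, both divide the fundamental group by the normal closure of the circle. The isomorphisms then follow from Lemma \ref{l:circles} (2). The Lagrangian $L$ lies in a fiber of $W\to B$, so $\rho$ is trivial on $\pi_{1}(L)$.

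Let $A=Y\setminus\bigcup_{i}U_{i}$. This is a compact invariant set for the Reeb flow of $\alpha_{0}$. A neighborhood of $A$ is also a subset of $Y_{G}$, and there $\alpha_{G}=\alpha_{0}$. Thus $A$ is invariant under the Reeb flow of $\alpha_{G}$ as well. Its complement in $Y_{G}$ is the disjoint union of the open sets $U_{i}'$ obtained from the $U_{i}$ by surgery. A closed orbit of $\alpha_{G}$ therefore lies either in $A$ or in a single $U_{i}'$.

An orbit in $A$ is an orbit of $\alpha_{0}$ and is trivial in $G$ by Lemma \ref{l:orbits}. An orbit in $U_{i}'$ lies in the union of $U_{i}$ and the $2$-handles attached to it. It is then homotopic in $X_{G}$ to a loop in $U_{i}$, and is trivial in $G$ by Lemma \ref{l:circles} (1).
\end{proof}

\section{Wrapped Floer cohomology and existence of chords}\label{S:floer}
In this section we show that every contact form has the required chords. We use ungraded Floer cohomology with coefficients in $\Z_{2}$.

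\subsection{Background}
Let $(M,\lambda)$ be a Liouville domain. Let $L\subset M$ be a compact connected Lagrangian with Legendrian boundary in $\pa M$ and with $\lambda|_{L}=0$. Then $HW(L;M)$ is the direct limit, as $s\to\infty$, of Floer cohomology groups $HW^{s}(L;M)$ of Hamiltonians of slope $s$ at infinity. We say that an element has \emph{action less than $s$} if it lies in the image of $HW^{s'}$ for some $s'<s$. We use the following standard properties.

\begin{itemize}
\item[(W1)] The groups split over the homotopy classes of paths in $M$ with endpoints on $L$. Suppose that a class contains no Reeb chord of action at most $s$. Then the corresponding summand of $HW^{s}$ is zero if the class is non-trivial. If the trivial class contains no Reeb chord at all, then its summand in $HW$ is $H^{\ast}(L)$. See \cite{AS,R}.
\item[(W2)] $HW(L;M)$ is a unital ring, and the product is compatible with concatenation of paths. The product of elements of action less than $s_{1}$ and $s_{2}$ has action less than $s_{1}+s_{2}$. See \cite{R,AM}.
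\item[(W3)] If $M_{0}\subset M$ is a Liouville subdomain for the same Liouville form, then there is a unital ring homomorphism $HW(L;M)\to HW(L\cap M_{0};M_{0})$. See \cite{AS,R}.
\item[(W4)] An isotopy $L_{t}$ of such Lagrangians induces an isomorphism between $L_{0}$ and $L_{1}$ in the wrapped Fukaya category. See \cite[Section 3]{GPS}. This isomorphism is built from continuation maps, so it lies in the homotopy class of a path traced out by the isotopy. In particular, a loop of Lagrangians based at $L$ gives an invertible element of $HW(L;M)$ in the class of the loop.
\end{itemize}

If $\pi_{1}(M)\to G$ is a homomorphism which is trivial on $\pi_{1}(L)$, then by (W1) and (W2) the ring $HW(L;M)=\bigoplus_{g\in G}HW_{g}$ is graded by $G$.

\subsection{Invertible elements}
Let $X$ denote either $X_{G}$, or $W$ with $G=\Gamma$. Let $\alpha$ be any contact form for the co-oriented contact structure on $\pa X$. Reversing the sign of a contact form only reverses its chords, so there is no loss in fixing the co-orientation. In the completion of $X$ there is a Liouville domain $X_{\alpha}$, bounded by a hypersurface transverse to the Liouville flow, whose boundary is identified along that flow with $(\pa X,\alpha)$. We extend the Lagrangians $L_{b}$ by the Liouville flow and intersect them with $X_{\alpha}$, keeping the same notation.

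\begin{lma}\label{l:invertible}
The ring $HW(L;X_{\alpha})$ is non-zero. There is $C>0$ such that, for each $g\in G\setminus\{1\}$, the summand $HW_{g}$ contains an invertible element of action less than $C|g|$.
\end{lma}

\begin{proof}
By Lemma \ref{l:orbits} and (W1), $HW(L;W)$ contains $H^{\ast}(L)$ as a summand and is therefore non-zero. The backwards Liouville flow takes $W$ to a subdomain of $X_{\alpha}$ and preserves $L$. By (W3), $HW(L;X_{\alpha})$ has a unital homomorphism to a non-zero ring, so it is non-zero.

Let $g_{1},\dots,g_{d}$ be the chosen generators of $G$. Since $\Gamma\to G$ is onto, there are smooth loops $b_{i}(t)$ in $B$, based at $b_{0}$, which represent them. Then $L_{b_{i}(t)}$ is a loop of Lagrangians on which $\lambda$ vanishes. By (W4) it gives an invertible element $e_{i}\in HW_{g_{i}}$, with inverse in $HW_{g_{i}^{-1}}$. Choose $C$ so that the finitely many elements $e_{i}^{\pm1}$ have action less than $C$. If $g=g_{i_{1}}^{\pm1}\cdots g_{i_{k}}^{\pm1}$ with $k=|g|$, then by (W2) the product $e_{i_{1}}^{\pm1}\cdots e_{i_{k}}^{\pm1}$ is an invertible element of $HW_{g}$ of action less than $Ck$.
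\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Use the quaternionic model with $m=n-10$, or for $G=\Z$ the cyclic model with $m=n-5$. The statements about fundamental groups and part (2) are Lemma \ref{l:surgery}. An invertible element of a non-zero ring is non-zero. Part (1) then follows from Lemma \ref{l:invertible} and (W1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:model}]
Use the quaternionic model with $m=0$ and $\Sigma=B$. Part (1) is Lemma \ref{l:flow} (2) and part (2) is Lemma \ref{l:orbits}. Part (3) follows as above from Lemma \ref{l:invertible} with $X=W$.
\end{proof}

\subsection{Rotation sets and entropy}
\begin{proof}[Proof of Corollary \ref{c:main}]
Fix a contact form on $Y_{G}$, and let $c_{g}$ denote the chords given by Theorem \ref{t:main} (1).

Let $g$ have non-zero class $[g]\in H_{1}(Y_{G};\R)$ and let $T_{k}\le Ck|g|$ be the action of $c_{g^{k}}$. Every closed $1$-form $\eta$ is exact on $\Lambda$, so its integral over $c_{g^{k}}$ is $k\,\eta([g])+O(1)$. Since $\eta(R)$ is bounded, $k/T_{k}$ is bounded and $T_{k}\to\infty$. A subsequence of the normalized time measures on the chords $c_{g^{k}}$ then converges to an invariant probability measure. Its rotation vector is $\kappa[g]$, where $\kappa=\lim k/T_{k}\ge(C|g|)^{-1}$. Apply this to the generators and their inverses. By convexity, the rotation set contains a neighborhood of the origin.

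For the entropy, fix a Riemannian metric and a number $\epsilon$ smaller than its injectivity radius. Fix a lift $\tilde\Lambda$ of $\Lambda$ to the universal cover, and note that it is compact. Lift $c_{g}$ to a trajectory $\tilde c_{g}$ from $\tilde\Lambda$ to $g\tilde\Lambda$. Let $\beta_{k}$ be the number of $g\ne1$ with $|g|\le k$. At least $\beta_{k}/(Ck+1)$ of the corresponding chords have their actions in one interval of length $1$.

Suppose that the trajectories through the initial points of two of these, $c_{g}$ and $c_{h}$, stay $\epsilon$-close for time $Ck$. Then $\tilde c_{g}$ stays $\epsilon$-close to $f\tilde c_{h}$ for some $f\in G$. Comparing initial points, $f$ lies in a finite set independent of $k$. Comparing endpoints, so does $g^{-1}fh$. Each of our chords is therefore close to a uniformly bounded number of the others. It follows that there is a $(Ck,\epsilon)$-separated set with at least a constant times $\beta_{k}/k$ elements. If $G$ has exponential growth, the entropy is positive. This proves (1).

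The first statement in (2) is Lemma \ref{l:invertible}. For the second, compute symplectic cohomology using $\alpha_{G}$. By Lemma \ref{l:surgery}, the complex has no generators in non-trivial free homotopy classes.
\end{proof}

\end{document}
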